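\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Sw}{\mathbf{S}}
\newcommand*{\Cexp}{\mathcal{C}^\infty_{\exp}(\R)}
\newcommand*{\Cpoly}{\mathcal{C}^\infty_{\mathrm{poly}}(\R_+^\times)}
\newcommand*{\cZ}{\mathcal{Z}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\dd}{\,\mathrm{d}}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\epsilon}{\varepsilon}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
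\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Mean-periodicity, zeta functions and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fesenko, Ricotta and Suzuki proved that the meromorphic continuation and
functional equation of a zeta function of the expected analytic shape
correspond to mean-periodicity of its boundary term. This paper gives a short
proof of both directions of their theorem. The boundary term is written as an
integral over the boundary of a vertical strip. One direction is then Cauchy's
theorem and the other is Cauchy's integral formula. No convexity bound, no
estimate for zeros and no theory of Carleman transforms is needed. One
hypothesis of the original theorem is removed, and the auxiliary exponent in it
is made explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

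Hecke \cite{He} translated the functional equation of a Dirichlet series into a
transformation law for its inverse Mellin transform. The zeta function of an
arithmetic scheme is a quotient of $L$-functions and may have infinitely many
poles, so that this law holds only up to a complicated error, the
\emph{boundary term}. Following a proposal of Fesenko \cite{Fe}, Fesenko,
Ricotta and Suzuki \cite[Theorem 5.18]{FRS} showed that the appropriate
condition on the boundary term is \emph{mean-periodicity}: it should satisfy a
non-trivial homogeneous convolution equation. Our purpose is to give a simple
proof of their theorem. The precise statement is Theorem \ref{thm_main} below.

\subsection{The boundary term of the Riemann zeta function}
Let $f$ be the inverse Mellin transform of
$\Lambda_\Q(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and let
$h(x)=f(x)-x^{-1}f(x^{-1})$. For $c>1$ the functional equation gives
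\[
h(e^{-u})=\frac{1}{2\pi i}\Bigl(\int_{(c)}-\int_{(1-c)}\Bigr)
\Lambda_\Q(s)e^{su}\dd s=e^u-1 .
\]
This function is annihilated by $D(D-1)$, where $D=\mathrm{d}/\mathrm{d}u$.
One can see this without computing the integral. The operator multiplies the
integrand by $s(s-1)$, which makes it entire, and Cauchy's theorem applies. We
shall treat the general case in the same way.

\subsection{Boundary terms of zeta functions of schemes}
Let $\cZ=\cL_1/\cL_2$ be a quotient of Dirichlet series, and let $F$ be its
rescaled completion multiplied by $\Lambda_\Q^m$. The boundary term $h$ is
formed from $F$ as above. Part (I) of \cite[Theorem 5.18]{FRS} says that $h$ is
mean-periodic for large $m$ if $\cL_1$ and $\cL_2$ have the expected analytic
properties. Part (II) says that mean-periodicity of $h$ implies the meromorphic
continuation and functional equation of $\cZ$.

The proof of (I) in \cite{FRS} bounds $\cL_1$ and $\cL_2$ in vertical strips by
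the Phragm\'en--Lindel\"of principle. It bounds $1/\cL_2$ on a sequence of
horizontal lines by means of the Hadamard product, a local count of zeros and
an expansion of $\cL_2'/\cL_2$ (Appendix A there). It then expands $h$ over the
poles of $F$ (Theorem 4.2 there) and derives the convolution equation (Theorem
4.7 there). The proof of (II) rests on the theory of Laplace--Carleman and
Mellin--Carleman transforms (Sections 2.5, 2.6 and 3 there, after \cite{Ka}).
The later treatments by Suzuki \cite[Section 2]{Su} and Oliver
\cite[Section 2]{Ol} refer to this proof, and we know of no other.

Here both parts come from one formula. Whether or not $F$ can be continued,
$H(u)=h(e^{-u})$ is the integral of $\Phi(s)e^{su}$ over the boundary of the
strip $1-c<\Re s<c$, where $\Phi$ is $F$ on the right and the reflection of $F$
on the left. If $v$ has two-sided Laplace transform $V$, then
\[
(v*H)(u)=\frac{1}{2\pi i}\Bigl(\int_{(c)}-\int_{(1-c)}\Bigr)
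V(s)\Phi(s)e^{su}\dd s .
\]
For (I), let $V$ be $e^{s^2}$ times the denominator of $F$. Then $V\Phi$ is
entire and decays in the strip, so $v*H=0$. For (II), if $v*H=0$ then the
Cauchy integral of $V\Phi$ vanishes outside the strip, so inside the strip it
continues $V\Phi$.

The ingredients have a history. The closest earlier argument is
\cite[Theorem 4.7]{FRS}, and the idea of building the convolutor from the
denominator is taken from there. Writing the error in a modular relation as a
contour integral goes back to Bochner \cite{Bo}. The representation of
functions of exponential growth by integrals over the boundary of a strip, and
the use of the Cauchy integral to invert it, belong to the work of Carleman
\cite{Ca}, Sebasti\~ao e Silva \cite{SS} and Morimoto \cite{Mo}. A Gaussian
factor is a familiar device in approximate functional equations; compare
\cite[Section 5.2]{IK}. For an earlier link between Dirichlet series and
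convolution equations, see \cite{BS}. What we add is the observation that these
elementary tools prove the whole theorem, with no estimate inside the critical
strip beyond the assumed order of growth.

\subsection{Other results}
The hypothesis on $\cL_2'/\cL_2$ in \cite{FRS} is not needed, and the lower
bound for $m$ is given explicitly. Corollary \ref{cor_exact} states the
correspondence as an exact equivalence. The expansion of $h$ over the poles of
$F$ is a separate result of \cite{FRS}, which we neither use nor reprove.

\subsection{Organisation of the paper}
Section \ref{sec_mp} recalls the definitions and shows that the notions of
mean-periodicity in the theorem agree. Section \ref{sec_bt} contains the two
applications of Cauchy's theory. In Section \ref{sec_zeta} they are specialised
to zeta functions.

\begin{notation}
We write $s=\sigma+it$. The symbol $\int_{(c)}$ denotes the upward integral on
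the line $\sigma=c$. Vertical strips have finite width. Besides basic real and
complex analysis, we use Fourier inversion, Stirling's formula, and the fact
that $s(s-1)\Lambda_\Q(s)$ is entire of order one and invariant under
$s\mapsto1-s$. Statements of \cite{FRS} are numbered as in the arXiv version.
\end{notation}

\section{Mean-periodic functions}\label{sec_mp}

\subsection{The relevant spaces}
For an integer $a\geq1$, let $E_a$ be the Fr\'echet space of smooth functions
$g$ on $\R$ for which all the seminorms
\[
\norm{g}_{a,n}=\sup_{u\in\R}\,\abs{g^{(n)}(u)}e^{-a\abs{u}}\qquad(n\geq0)
\]
are finite. The space $\Cexp$ is the inductive limit of the $E_a$, so a linear
form on it is continuous if and only if it is continuous on every $E_a$.

The \emph{strong Schwartz space} $\Sw(\R)$ of Meyer \cite{Me} consists of the
smooth functions $v$ such that $v^{(n)}(u)=O(e^{-a\abs{u}})$ for all $a$ and
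$n$. Its dual $\Sw(\R)^*$ carries the weak $*$-topology, so the dual of
$\Sw(\R)^*$ is $\Sw(\R)$. Every continuous function of at most exponential
growth defines an element of $\Sw(\R)^*$. The following are the definitions of
\cite[Section 2.4]{FRS}.

\begin{definition}
A function $H\in\Cexp$ is \emph{$\Cexp$-mean-periodic} if there is a non-zero
$\varphi\in\Cexp^*$ such that
\[
(H*\varphi)(u)\coloneqq\varphi\bigl(H(u-\cdot)\bigr)=0\qquad(u\in\R).
\]
A continuous function $H$ of at most exponential growth is
\emph{$\Sw(\R)^*$-mean-periodic} if there is a non-zero $v\in\Sw(\R)$ such that
\[
(v*H)(u)\coloneqq\int_\R v(y)H(u-y)\dd y=0\qquad(u\in\R).
\]
\end{definition}

The spaces $\Cpoly$ and $\Sw(\R_+^\times)^*$, with their topologies and
convolutions, are obtained from these by the substitution $x=e^{-u}$. Thus
$h(x)$ is mean-periodic in one of them exactly when $h(e^{-u})$ is
mean-periodic in its additive counterpart. We shall work on $\R$.

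\subsection{Comparison of the two notions}
The next lemma is the usual smoothing argument, which is mentioned in
\cite[Remark 3.1]{FRS}.

\begin{lemma}\label{lem_smooth}
A function $H\in\Cexp$ is $\Cexp$-mean-periodic if and only if it is
$\Sw(\R)^*$-mean-periodic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_smooth}]
A non-zero $v\in\Sw(\R)$ defines the non-zero continuous form
$g\mapsto\int gv$ on $\Cexp$. This gives the ``if'' part.

Conversely, let $H*\varphi=0$ with $\varphi\neq0$. If $g\in E_a$ and
$\chi\in\mathcal{C}_c^\infty(\R)$ equals $1$ near $0$, then
$\chi(\cdot/R)g\to g$ in $E_{a+1}$ as $R\to\infty$. Hence $\varphi$ does not
vanish on $\mathcal{C}_c^\infty(\R)$, and there is
$\rho\in\mathcal{C}_c^\infty(\R)$ such that $v=\rho*\varphi$ is non-zero. We
have $v^{(k)}(y)=\varphi(\rho^{(k)}(y-\cdot))$ and
\begin{equation}\label{eq_rho}
\norm{\rho^{(k)}(y-\cdot)}_{a,n}=O(e^{-a\abs{y}})
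\end{equation}
for all $a$, $k$ and $n$. As $\varphi$ is continuous on every $E_a$, it follows
that $v\in\Sw(\R)$.

Now choose $a$ with $H\in E_a$. For each $u$, a change of variable gives
\[
\int_\R H(u-y)\,\rho(y-\cdot)\dd y=\int_\R\rho(y)\,H(u-y-\cdot)\dd y .
\]
Both integrands are continuous in $y$ with values in $E_{a+1}$. Both integrals
converge absolutely for every seminorm of that space, the first by
\eqref{eq_rho} and the second because $\rho$ has compact support. We may
therefore apply $\varphi$ under the integral signs, and we obtain
$v*H=\rho*(H*\varphi)=0$.
\end{proof}

\begin{remark}
The growth condition displayed in \cite[Section 2.3]{FRS} lets $a$ depend on
$n$, whereas the topology prescribed there is the one above. The difference is
harmless. Give the larger space its natural topology, the projective limit over
$n$ of the inductive limits over $a$. A continuous form is then bounded, for
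one $n$ and every $a$, by a multiple of $\max_{k\leq n}\norm{\cdot}_{a,k}$. The
same proof works with these norms if $a$ is chosen so that
$\norm{H}_{a,k}<\infty$ for $k\leq n+1$.
\end{remark}

\section{Mean-periodicity and continuation across a strip}\label{sec_bt}

\subsection{Boundary terms as contour integrals}
Fix $c>1/2$ and let $\Sigma$ be the open strip $1-c<\sigma<c$. Its boundary
$\partial\Sigma$ is positively oriented, so that
$\int_{\partial\Sigma}=\int_{(c)}-\int_{(1-c)}$.

Throughout this section, $\Phi$ is a meromorphic function on a neighbourhood of
$\C\setminus\Sigma$ which is absolutely integrable on $\partial\Sigma$. In
particular, it has no pole on $\partial\Sigma$. No relation is assumed between
its values on the two sides of $\Sigma$. We put
\[
H_\Phi(u)=\frac{1}{2\pi i}\int_{\partial\Sigma}\Phi(s)e^{su}\dd s
\qquad(u\in\R).
\]
This function is continuous and is $O(e^{c\abs{u}})$.

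For $v\in\Sw(\R)$, the transform $V(s)=\int_\R v(y)e^{-sy}\dd y$ is entire and
bounded in every vertical strip. By Fourier inversion, $V=0$ only if $v=0$.
Fubini's theorem gives
\begin{equation}\label{eq_key}
v*H_\Phi=H_{V\Phi}.
\end{equation}

\subsection{The two implications}

\begin{definition}
An entire function is \emph{tame} if, for some $0<\theta<2$, it is
$O(\exp(\abs{t}^\theta))$ in every vertical strip.
\end{definition}

Entire functions of order at most one are tame. Products of tame functions are
tame, and tameness is preserved by $s\mapsto\lambda s$ for $\lambda>0$.

\begin{theorem}\label{thm_strip}
Let $\Phi$ be as above.
\begin{enumerate}
\item If $\Phi$ is the restriction of a quotient $A/B$ of tame functions, then
$H_\Phi$ is $\Sw(\R)^*$-mean-periodic.
\item If $H_\Phi$ is $\Sw(\R)^*$-mean-periodic, then $\Phi$ is the restriction
of a meromorphic function on $\C$.
\end{enumerate}
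\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_strip}]
(1) Put $U(s)=e^{s^2}A(s)$ and $V(s)=e^{s^2}B(s)$. Since
$\abs{e^{s^2}}=e^{\sigma^2-t^2}$, both functions are $O(e^{-t^2/2})$ in every
vertical strip. By Cauchy's theorem,
\[
v(u)=\frac{1}{2\pi i}\int_{(\sigma)}V(s)e^{su}\dd s
\]
does not depend on $\sigma$. Differentiating under the integral gives
$v^{(n)}(u)=O(e^{\sigma u})$ for all $n$ and all real $\sigma$, so
$v\in\Sw(\R)$. By Fourier inversion the transform of $v$ is $V$, so $v\neq0$.
Finally, $V\Phi=U$, and \eqref{eq_key} and Cauchy's theorem give
$v*H_\Phi=H_U=0$.

(2) Let $v*H_\Phi=0$ with $0\neq v\in\Sw(\R)$, and put $\Psi=V\Phi$. Then
$\Psi$ is integrable on $\partial\Sigma$, and $H_\Psi=0$ by \eqref{eq_key}.
Consider the Cauchy integral
\begin{equation}\label{eq_K}
K(z)=\frac{1}{2\pi i}\int_{\partial\Sigma}\frac{\Psi(s)}{s-z}\dd s
\qquad(z\notin\partial\Sigma).
\end{equation}
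By Fubini's theorem,
\[
K(z)=
\begin{dcases}
-\int_0^{\infty}H_\Psi(u)e^{-zu}\dd u&\text{if }\Re z>c,\\
\phantom{-}\int_{-\infty}^0H_\Psi(u)e^{-zu}\dd u&\text{if }\Re z<1-c.
\end{dcases}
\]
Hence $K=0$ outside $\overline{\Sigma}$.

Let $\Delta$ be an open disc centred at a point of $\partial\Sigma$, so small
that $\overline{\Delta}$ meets only one of the two lines and $\Psi$ is
holomorphic near $\overline{\Delta}$. Let
$\Delta^+=\Delta\setminus\overline{\Sigma}$ be its outer half. In \eqref{eq_K},
replace the diameter of $\Delta$ by the outer semicircle. The new integral
$K_\Delta$ is holomorphic on $\Sigma\cup\Delta$, and its contour is
$\partial\Sigma+\partial\Delta^+$. Cauchy's formula for $\Delta^+$ therefore
gives
\[
K_\Delta=K\ \text{ on }\Sigma,\qquad K_\Delta=K+\Psi=\Psi\ \text{ on }\Delta^+.
\]
By the identity theorem, $K_\Delta=\Psi$ on all of $\Delta$. So the function
$U$ equal to $K$ on $\Sigma$ and to $\Psi$ on $\C\setminus\Sigma$ is
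holomorphic at every point of $\overline{\Sigma}$ and meromorphic on $\C$.
Since $V$ is entire and non-zero, $U/V$ is a meromorphic function on $\C$ which
extends $\Phi$.
\end{proof}

\section{Zeta functions of schemes and mean-periodicity}\label{sec_zeta}

\subsection{The correspondence}
Let $d\geq0$ be an integer and let $\epsilon$ be a complex number with
$\abs{\epsilon}=1$. Let $\cZ$ be meromorphic on $\sigma>\sigma_1$, and let
$\gamma$ be a non-zero meromorphic function on $\C$. For an integer $m$ put
\[
\Lambda_\cZ(s)=\gamma(s)\cZ(s),\qquad
F_m(s)=\Lambda_\Q(s)^m\Lambda_\cZ((d+1)s).
\]
We call the pair $(m,c)$ \emph{admissible} if $c>\max\{1/2,\sigma_1/(d+1)\}$
and $F_m$ is absolutely integrable on the line $\sigma=c$. We then define
\begin{gather*}
f_{\cZ,m}(x)=\frac{1}{2\pi i}\int_{(c)}F_m(s)x^{-s}\dd s,\qquad
f_{\widetilde{\cZ},m}(x)=\frac{1}{2\pi i}\int_{(c)}
\overline{F_m(\bar s)}\,x^{-s}\dd s,\\
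h_{\cZ,m}(x)=f_{\cZ,m}(x)-\epsilon x^{-1}f_{\widetilde{\cZ},m}(x^{-1}),\qquad
H_{\cZ,m}(u)=h_{\cZ,m}(e^{-u}).
\end{gather*}
Since $\Lambda_\Q$ is real on the real axis, these are the functions of
\cite[Theorem 5.18]{FRS}. In the arithmetic application, $\cZ$ is the zeta
function of a scheme of dimension $d+1$.

\begin{theorem}\label{thm_main}
{\rm(I)} Assume that $\cZ=\cL_1/\cL_2$, $\gamma=\gamma_1/\gamma_2$ and
$\epsilon=\epsilon_1/\epsilon_2$, where for $i=1,2$
\begin{itemize}
\item $\cL_i$ is a non-zero Dirichlet series, absolutely convergent for
$\sigma>\sigma_1$;
\item $\gamma_i(s)=\mathfrak{q}_i^{s/2}\prod_{j=1}^{r_i}
\Gamma(\lambda_{i,j}s+\mu_{i,j})$ with $\mathfrak{q}_i>0$, $\lambda_{i,j}>0$
and $\mu_{i,j}\in\C$;
\item for some non-zero polynomial $P$, the product of $P$ and
$\widehat{\cL}_i=\gamma_i\cL_i$ extends to an entire function of order at most
one;
\item $\widehat{\cL}_i(s)=\epsilon_i\overline{\widehat{\cL}_i(d+1-\bar s)}$
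with $\abs{\epsilon_i}=1$.
\end{itemize}
Put
\[
\kappa=2(d+1)\Bigl(\sum_j\lambda_{2,j}-\sum_j\lambda_{1,j}\Bigr).
\]
There is a real number $c_0$ such that the following holds for every integer
$m>\kappa$ and every $c\geq c_0$. The pair $(m,c)$ is admissible, and
$h_{\cZ,m}$ does not depend on $c$. The function $h_{\cZ,m}$ is $\Cpoly$- and
$\Sw(\R_+^\times)^*$-mean-periodic, and $H_{\cZ,m}$ is $\Cexp$- and
$\Sw(\R)^*$-mean-periodic.

\smallskip\noindent
{\rm(II)} Conversely, without the assumptions of {\rm(I)}, suppose that one of
these four mean-periodicity properties holds for some admissible pair $(m,c)$.
Then $\cZ$ extends meromorphically to $\C$ and
\begin{equation}\label{eq_fe}
\gamma(s)\cZ(s)=\epsilon\,\overline{\gamma(d+1-\bar s)}\;
\overline{\cZ(d+1-\bar s)}.
\end{equation}
\end{theorem}

\begin{remark}
Part (I) of \cite[Theorem 5.18]{FRS} assumes in addition that
$\Re\mu_{i,j}>-\sigma_1\lambda_{i,j}$ and that $\cL_2'/\cL_2$ is an absolutely
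convergent Dirichlet series in some half-plane. Its unspecified integer $m_\cZ$
may be taken to be $\lfloor\kappa\rfloor+1$. The abscissa there is any
$c>1/2+w$, with $w$ so large that $F_m$ has no pole and decays faster than
every power of $\abs{t}$ on such lines \cite[Definition 4.1]{FRS}. Our proof of
mean-periodicity uses only this property of the line, so it covers all these
values of $c$.
\end{remark}

\begin{remark}
Part (II) of \cite[Theorem 5.18]{FRS} assumes that
$\Lambda_\Q(s)^m\gamma((d+1)s)\ll\abs{t}^{-1-\delta}$ for large $\abs{t}$ in
vertical strips, and takes $c$ to the right of the poles. It is implicit there
that $\cZ$ is analytic, and bounded on vertical lines far to the right, as a
quotient of Dirichlet series is. These conditions make $(m,c)$ admissible.
Admissibility itself asks only that the integral defining $f_{\cZ,m}$ converge
absolutely.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
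For an admissible pair $(m,c)$, define
\[
\Phi(s)=
\begin{cases}
F_m(s)&\text{near the half-plane }\sigma\geq c,\\
\epsilon\,\overline{F_m(1-\bar s)}&\text{near the half-plane }\sigma\leq1-c.
\end{cases}
\]
This function satisfies the assumptions of Section \ref{sec_bt}. The
substitution $s\mapsto1-s$ gives
\[
\epsilon x^{-1}f_{\widetilde{\cZ},m}(x^{-1})
=\frac{1}{2\pi i}\int_{(1-c)}\Phi(s)x^{-s}\dd s,
\]
and therefore $H_{\cZ,m}=H_\Phi$.

By the identity theorem, $\Phi$ extends meromorphically to $\C$ if and only if
$F_m$ does and satisfies $F_m(s)=\epsilon\overline{F_m(1-\bar s)}$. Since
$\Lambda_\Q(s)=\overline{\Lambda_\Q(1-\bar s)}$ and $\gamma\neq0$, this happens
if and only if $\cZ$ extends meromorphically to $\C$ and satisfies
\eqref{eq_fe}. The extension of $\Phi$ is then $F_m$.

\smallskip
(II) By Lemma \ref{lem_smooth}, each of the four properties implies that
$H_\Phi$ is $\Sw(\R)^*$-mean-periodic. By Theorem \ref{thm_strip}\,(2), $\Phi$
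extends meromorphically to $\C$. As just noted, this is the assertion.

\smallskip
(I) If $b\,n^{-s}$ is the first non-zero term of $\cL_2$, then
$n^s\cL_2(s)\to b$ as $\sigma\to+\infty$, uniformly in $t$. Hence there is
$c_0>\max\{1,\sigma_1/(d+1)\}$ such that, in the half-plane $\sigma\geq c_0$,
the function $\gamma((d+1)s)$ has no pole, and $\cZ((d+1)s)$ and
$\zeta(s)^{\pm1}$ are bounded in vertical strips. By Stirling's formula,
$\abs{\Gamma(\lambda s+\mu)}\asymp
\abs{t}^{\lambda\sigma+\Re\mu-1/2}e^{-\pi\lambda\abs{t}/2}$ for large $\abs{t}$
in a vertical strip. So in each vertical strip contained in $\sigma\geq c_0$
the function $F_m$ is holomorphic and satisfies
\begin{equation}\label{eq_decay}
F_m(s)\ll(1+\abs{t})^N\exp\Bigl(-\frac{\pi}{4}(m-\kappa)\abs{t}\Bigr)
\end{equation}
for some $N$. Let $m>\kappa$ and $c\geq c_0$. By \eqref{eq_decay}, the pair
$(m,c)$ is admissible, and Cauchy's theorem shows that $h_{\cZ,m}$ does not
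depend on $c$. Differentiating under the integral gives
$H_\Phi^{(k)}(u)=O(e^{c\abs{u}})$ for all $k$, so $H_\Phi\in\Cexp$.

Dividing the functional equation of $\widehat{\cL}_1$ by that of
$\widehat{\cL}_2$ gives \eqref{eq_fe}. Hence $\Phi$ is the restriction of
\[
F_m(s)=\frac{\bigl(s(s-1)\Lambda_\Q(s)\bigr)^m}{\bigl(s(s-1)\bigr)^m}\cdot
\frac{(P\widehat{\cL}_1)((d+1)s)}{(P\widehat{\cL}_2)((d+1)s)}.
\]
Whatever the sign of $m$, this is a quotient of entire functions of order at
most one. By Theorem \ref{thm_strip}\,(1), $H_\Phi$ is
$\Sw(\R)^*$-mean-periodic. Lemma \ref{lem_smooth} and the substitution
$x=e^{-u}$ give the other three properties.
\end{proof}

\subsection{An exact form of the correspondence}
Theorem \ref{thm_main} is now proved. Its first part assumes a growth condition
which its second part does not return. The same proof closes this gap.

\begin{corollary}\label{cor_exact}
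Let $(m,c)$ be admissible. Assume that, for some $c'<c$, the function $F_m$ is
holomorphic on $\sigma>c'$ and bounded in every closed vertical strip contained
in that half-plane. Then $H_{\cZ,m}$ is $\Sw(\R)^*$-mean-periodic if and only
if $\Lambda_\cZ$ extends to a quotient of tame functions and \eqref{eq_fe}
holds.
\end{corollary}

\begin{remark}
The last condition does not involve $m$. By \eqref{eq_decay}, the corollary
applies to all $m>\kappa$ and $c>c_0$ as soon as the first two assumptions of
Theorem \ref{thm_main}\,(I) hold. For such $\cZ$, mean-periodicity for one
$m>\kappa$ is therefore equivalent to mean-periodicity for all of them.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor_exact}]
Since $\Lambda_\Q$ is a quotient of tame functions, $\Lambda_\cZ$ is such a
quotient if and only if $F_m$ is. The ``if'' part thus follows from Theorem
\ref{thm_strip}\,(1).

Conversely, let $H_{\cZ,m}$ be $\Sw(\R)^*$-mean-periodic. Then \eqref{eq_fe}
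holds, and $F_m=U/V$ with $U$ and $V$ as in the proof of Theorem
\ref{thm_strip}\,(2). Choose $\eta>0$ with $c-\eta>\max\{c',1/2\}$. For
$1-c+\eta\leq\sigma\leq c-\eta$ we have $U=K$, which is holomorphic and bounded
by $(2\pi\eta)^{-1}\norm{\Psi}_{L^1(\partial\Sigma)}$. In the two half-planes
$\sigma\geq c-\eta$ and $\sigma\leq1-c+\eta$, the function $U=VF_m$ is
holomorphic and bounded in vertical strips, by the assumption and the
functional equation. So $U$ and $V$ are entire and bounded in every vertical
strip, and in particular they are tame.
\end{proof}

\end{document}
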